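\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[UKenglish]{babel}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\emm}{\mathrm{e}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dtv}{\mathrm{dist}_{\mathrm{TV}}}

\title{A short proof of fast mixing for the random cluster model on random regular graphs at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study Glauber dynamics for the random cluster model with real parameter $q$ and inverse temperature $\beta$ on the random $\Delta$-regular graph. Near the ordered/disordered transition, the worst-case mixing time is exponential. Galanis, Goldberg and Smolarova proved that, for $\Delta\geq 5$ and large $q$, the chain nevertheless mixes quickly if it starts from all-out below the critical point and from all-in above it. Their proof goes through polymer models, spatial mixing within a phase, and mixing estimates on tree-like balls.

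We give a short proof that replaces these three steps by one recursion. The recursion compares the probability of seeing a given connected set of defects at time $t$ with its equilibrium value, and it is obtained by removing the defects at a single vertex. It applies to both phases and gives mixing time $O(n\log n)$ for all large real $q$. In the ordered phase, the original theorem gave this bound for integer $q$ and a polynomial bound otherwise.
\end{abstract}

\section{Introduction}

Glauber dynamics samples from a spin system by resampling one random coordinate at a time. When the system has competing phases, the chain can need exponentially many steps to pass from one to another, and the choice of the initial state becomes decisive. This paper is about the effect of that choice for the random cluster model on the random regular graph.

We first fix the model. Let $G=(V,E)$ be a graph and let $q>1$ and $\beta>0$ be reals. A \emph{configuration} declares each edge to be \emph{in} or \emph{out}. For $A\subseteq E$, let $c(A)$ be the number of components of $(V,A)$. The \emph{random cluster (RC) distribution} $\pi$ gives the configuration whose set of in-edges is $A$ probability proportional to
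\[q^{c(A)}w^{|A|},\qquad\text{where } w:=\emm^\beta-1.\]
For integer $q$ this is the edge representation of the ferromagnetic Potts model. Its Glauber dynamics, defined in Section~\ref{sec:main}, is called the \emph{RC dynamics}.

Write $G\sim\G_{n,\Delta}$ for a uniformly random $\Delta$-regular graph on $n$ vertices. For $\Delta\geq5$ and large $q$, Helmuth, Jenssen and Perkins~\cite{HJP} showed that the model on this graph has a transition at a point $\beta_c=(1+o_q(1))\tfrac{2\log q}{\Delta}$. Below $\beta_c$ a typical configuration is \emph{disordered}, with most edges out, and above $\beta_c$ it is \emph{ordered}, with most edges in. They also showed that the worst-case mixing time is exponential in an interval around $\beta_c$.

Galanis, Goldberg and Smolarova~\cite[Theorem 1]{GGS} proved that this obstruction disappears when the chain starts from the appropriate extreme configuration. Their bounds are $O(n\log n)$ for $\beta<\beta_c$ and $O(n^{C(\Delta)})$ for $\beta>\beta_c$, the latter improving to $O(n\log n)$ when $q$ is an integer. We give a simpler proof of their theorem, in the following stronger form. As in~\cite{GGS}, implicit constants may depend on $q,\beta,\Delta$, and ``w.h.p.'' means with probability tending to $1$ as $n\to\infty$.

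\begin{theorem}\label{thm:main}
Fix an integer $\Delta\geq5$. For every sufficiently large real $q$ and every $\beta>0$, w.h.p.\ $G\sim\G_{n,\Delta}$ has the following properties.
\begin{enumerate}
\item If $\beta<\beta_c$, the RC dynamics started from all-out has mixing time $O(n\log n)$.
\item If $\beta>\beta_c$, the RC dynamics started from all-in has mixing time $O(n\log n)$.
\end{enumerate}
\end{theorem}

The idea is as follows. Call an edge a \emph{defect} if its state differs from its initial state. For a set $S$ of edges, let $u_t(S)$ be the amount by which the probability that all edges of $S$ are defects at time $t$ falls short of its equilibrium value. Small subgraphs of $G$ are sparse, so a small connected set $S$ has a peripheral vertex $v$. In a configuration containing $S$, either removing defects at $v$ increases the weight by a large and known factor, or $S$ extends to a larger set of defects near $v$. Monotonicity turns this dichotomy into a bound on $u_{t+O(n)}(S)$ in terms of $u_t$ at one smaller set and at some larger sets. A weighted maximum of the $u_t(S)$ then contracts by a constant factor every $O(n)$ steps.

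We use two facts without proof: that $G$ is an expander, and the equilibrium result of~\cite{HJP} saying which phase dominates on each side of $\beta_c$. No mixing-time bound, functional inequality or correlation decay estimate is imported. The argument also gives convergence to each phase at $\beta=\beta_c$, as in~\cite{GGS}; see Section~\ref{sec:critical}.

\subsection{Further related work}

The proof in~\cite{GGS} follows the strategy that Gheissari and Sinclair~\cite{GS} introduced for the Ising model. It establishes weak spatial mixing within each phase, using the polymers of~\cite{HJP} and a coupling that reveals a ball subtree by subtree. It then needs the mixing time on balls, which comes from canonical paths and from the log-Sobolev inequalities of~\cite{BG,BCSV}. The inequality in~\cite{BCSV} is the source of the restriction to integer $q$. Later papers of the same authors treat the Potts model for a wider range of $q$ by planting~\cite{GGSplant}, and sparse random graphs at low temperatures~\cite{GGSsparse}. From~\cite{GS,GGS} we keep the monotone coupling with a stationary copy of the chain.

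Our other ideas have the following origins. The first step of the recursion is a case of the censoring inequality of Peres and Winkler~\cite{PW}, and we include its short proof in the inner-product form of Fill and Kahn~\cite{FK}. Removing one point from a correlation function and contracting in a weighted supremum norm is the classical method of the Kirkwood--Salsburg equations~\cite[Chapter 4]{Ruelle}; here it is applied to the distance from equilibrium. Lemma~\ref{lem:clusters} is a Peierls argument, and it uses the same expansion and temperature thresholds as the polymer estimates of~\cite{HJP}. In a related spirit, Feng, Guo and Zhang~\cite{FGZ} analyse the case $q=2$ by pairing monotone functions with the number of in-edges.

From arbitrary initial states, Blanca and Gheissari~\cite{BG} proved $O(n\log n)$ mixing in the high-temperature uniqueness regime. Mixing in time $n^{1+o(1)}$ above a second threshold $\beta_s>\beta_c$ was proved by Blanca, Gheissari, Park and Zhang~\cite{BGPZ} for $q\geq C\log\Delta$, and by Li~\cite{Li} for all $q>2$. These results do not reach the interval around $\beta_c$.

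\subsection{Recent results of Galanis and \v{S}tefankovi\v{c}}

Galanis and \v{S}tefankovi\v{c}~\cite{GSt} recently showed that the chain converges from the same two initial states in $n^{3/2+o(1)}$ steps, for all real $q>2$ and all $\Delta\geq3$. They combine planted models, weak Poincar\'e inequalities and simulated annealing. Their result covers many more parameters than Theorem~\ref{thm:main}, but does not give the $O(n\log n)$ bounds. As far as we know, the second part of Theorem~\ref{thm:main} is new for non-integer $q$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $m=|E|$, $p=w/(w+1)$ and $\hat p=w/(w+q)$, so that $\hat p<p$. A step of the RC dynamics $(X_t)_{t\geq0}$ picks a uniformly random edge and resamples it from $\pi$, conditioned on all other edges. The edge is put in with probability $p$ if its endpoints are joined by a path of other in-edges, and with probability $\hat p$ otherwise. The mixing time from $X_0$ is the least $t$ with $\dtv(X_t,\pi)\leq1/4$. We treat two settings in parallel:
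\begin{itemize}
\item the \emph{ordered regime}, where $w\geq q^{1.9/\Delta}$ and $X_0$ is all-in;
\item the \emph{disordered regime}, where $w\leq q^{2.1/\Delta}$ and $X_0$ is all-out.
\end{itemize}
Defects are out-edges in the first regime and in-edges in the second. \emph{From now on we identify a configuration with its set $D$ of defects.} Thus $X_0=\emptyset$, and ``increasing'' and ``decreasing'' refer, in the weak sense, to inclusion of defect sets.

Let $p_e(D)$ be the probability that an update of $e$ in the configuration $D$ makes $e$ a defect. In both regimes $p_e$ is increasing, and
\[\gamma\leq p_e(D)\leq1-\gamma,\qquad\text{where }\gamma:=\min\{\hat p,1-p\}.\]
We realise an update by drawing a uniform $\xi\in[0,1]$ and making $e$ a defect if and only if $\xi<p_e(D)$. Let $(Y_t)$ be a copy of the chain with $Y_0\sim\pi$ that uses the same edges and the same numbers $\xi$ as $(X_t)$. Then $Y_t\sim\pi$ and $X_t\subseteq Y_t$ for all $t$. For $S\subseteq E$ define
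\[u_t(S):=\Pr(S\subseteq Y_t,\ S\not\subseteq X_t)=\Pr(S\subseteq Y_t)-\Pr(S\subseteq X_t).\]
Note that $u_t(\emptyset)=0$.

\subsection{The ordered and disordered phases on random regular graphs}

For $U\subseteq V$, let $E(U)$ and $\partial U$ be the sets of edges with two endpoints and with exactly one endpoint in $U$, respectively, and let $I(U)=E(U)\cup\partial U$. For $F\subseteq E$, let $V(F)$ be the set of endpoints of edges in $F$. We call $U$ \emph{connected} if $G[U]$ is connected, and $F$ \emph{connected} if $(V(F),F)$ is.

\begin{lemma}\label{lem:graph}
Let $\Delta\geq5$. There is $\delta\in(0,1/10)$ such that w.h.p.\ $G\sim\G_{n,\Delta}$ satisfies
\begin{enumerate}[(i)]
\item $|\partial U|\geq\Delta|U|/10$ whenever $|U|\leq n/2$;
\item $|E(U)|\leq\tfrac{10}{9}|U|$ whenever $|U|\leq\delta n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both facts are standard; for (i) see \cite[Proposition 37]{HJP}. For (ii), use the configuration model, which is simple with probability $\Omega(1)$. Pair the half-edges of a set of $s\leq n/4$ vertices one at a time. Each of the at most $\Delta s$ steps creates an edge inside the set with conditional probability at most $2s/n$. So the expected number of sets of size $s$ violating (ii) is at most $(\emm n/s)^s2^{\Delta s}(2s/n)^{10s/9}$. For small $\delta$, the sum over $1\leq s\leq\delta n$ is $o(1)$.
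\end{proof}

Throughout, $G$ satisfies (i) and (ii), and $n$ is sufficiently large. Since $\Delta\geq5$, (ii) gives
\begin{equation}\label{eq:expand}
|E(U)|\leq\tfrac29\Delta|U|\quad\text{and}\quad|\partial U|\geq\tfrac59\Delta|U|\qquad\text{whenever }|U|\leq\delta n.
\end{equation}

\begin{definition}
Let $\eta=\delta/(2\Delta)$. In either regime, the \emph{phase} is $\Omega^*=\{D\subseteq E:|D|\leq\eta m\}$, and $\pi^*$ is $\pi$ conditioned on $\Omega^*$.
\end{definition}

\begin{lemma}[{\cite[Theorem 1, items (2) and (3)]{HJP}}]\label{lem:HJP}
Let $\Delta\geq5$ and let $q$ be sufficiently large. The critical point satisfies $\beta_c=(1+o_q(1))\tfrac{2\log q}{\Delta}$, and for each $\beta\neq\beta_c$ the following holds w.h.p.\ over $G\sim\G_{n,\Delta}$. With probability $1-\emm^{-\Omega(n)}$ under $\pi$, there are at most $\eta m$ in-edges if $\beta<\beta_c$, and at most $\eta m$ out-edges if $\beta>\beta_c$.\footnote{The result in~\cite{HJP} is stated for all locally tree-like sequences of graphs that satisfy (i) and have $|\partial U|\geq\frac59\Delta|U|$ for $|U|\leq5\eta n$. By~\eqref{eq:expand}, this covers the random regular graph. The value of $\beta_c$ does not depend on $\eta$.}
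\end{lemma}

\subsection{Main ingredient: Contraction for connected sets of defects}

\begin{definition}
In the ordered regime, a vertex is \emph{bad} in $D$ if its component in $(V,E\setminus D)$ has at most $n/2$ vertices. In the disordered regime, it is \emph{bad} if it is incident to a defect. Let $N(D)$ be the set of bad vertices. The \emph{clusters} of $D$ are the vertex sets of the components of $G[N(D)]$. Let $L=\lceil\log n\rceil$, and let $\Lc$ be the set of configurations that have a cluster with more than $L$ vertices.
\end{definition}

The set $N(D)$ grows with $D$, so $\Lc$ is an increasing event. Our small parameter is
\[\tau:=qw^{-5\Delta/9}\ \text{ in the ordered regime},\qquad\tau:=q^{-1/30}\ \text{ in the disordered regime}.\]
In the ordered regime $\tau\leq q^{-1/18}$. So, by taking $q$ large in terms of $\Delta$ only, we may assume that
\begin{equation}\label{eq:small}
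\Delta^22^\Delta\tau^{1/6}\leq\emm^{-4}.
\end{equation}

\begin{definition}
Let $\theta=\tau^{3/4}$. In the ordered regime, let
\[M_t:=\max\big\{\theta^{-|U|}\,u_t(I(U)):\ U\subseteq V\text{ is non-empty and connected},\ |U|\leq L\big\}.\]
In the disordered regime, let
\[M_t:=\max\big\{\theta^{-|S|}\,u_t(S):\ S\subseteq E\text{ is non-empty and connected},\ |V(S)|\leq L\big\}.\]
\end{definition}

By Lemma~\ref{lem:graph}(ii), the exponents $|U|$ and $|S|$ are at most $10L/9$. Hence all the weights $\theta^{-|U|}$ and $\theta^{-|S|}$ are at most
\[\Lambda:=\tau^{-5L/6}=n^{O(1)}.\]
Let $\rho:=(\gamma/2)^\Delta$. The core of the paper is the following estimate.

\begin{theorem}\label{thm:contract}
In either regime, for all $t\geq0$ and $e\in E$,
\[M_{t+\Delta m}\leq(1-\rho/2)M_t+\rho\Lambda\,\pi(\Lc)\qquad\text{and}\qquad u_t(\{e\})\leq\gamma^{-\Delta}M_t.\]
\end{theorem}

\subsection{Second ingredient: Large clusters are unlikely}

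The error term in Theorem~\ref{thm:contract} concerns only the equilibrium distribution. We control it as follows.

\begin{lemma}\label{lem:clusters}
In either regime, $\Lambda\,\pi^*(\Lc)\leq n^{-3}$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $q$, Lemma~\ref{lem:HJP} gives $q^{1.9/\Delta}\leq\emm^{\beta_c}-1\leq q^{2.1/\Delta}$. So the first part of the theorem lies in the disordered regime and the second lies in the ordered regime. In both cases the same lemma gives $\pi(\Omega^*)=1-\emm^{-\Omega(n)}$, and so by Lemma~\ref{lem:clusters}
\[\Lambda\,\pi(\Lc)\leq n^{-3}+\Lambda\,\emm^{-\Omega(n)}\leq2n^{-3}.\]
Since $M_0\leq\Lambda$, iterating Theorem~\ref{thm:contract} gives $M_{k\Delta m}\leq(1-\rho/2)^k\Lambda+4n^{-3}$ for all $k\geq0$. Take $k=\lceil(2/\rho)\log(\Lambda n^3)\rceil$ and $T=k\Delta m=O(n\log n)$. Then $M_T\leq5n^{-3}$, and
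\[\dtv(X_T,\pi)\leq\Pr(X_T\neq Y_T)\leq\sum_{e\in E}u_T(\{e\})\leq m\gamma^{-\Delta}M_T=O(n^{-2}).\qedhere\]
\end{proof}

\subsection{Organisation of the rest of the paper}

Section~\ref{sec:monotone} derives two inequalities for $u_t$ from monotonicity. Section~\ref{sec:clusters} collects the facts about small subgraphs and proves Lemma~\ref{lem:clusters}. Sections~\ref{sec:ord} and~\ref{sec:dis} prove Theorem~\ref{thm:contract} in the two regimes, which completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:critical} adds the case $\beta=\beta_c$.

\section{Two inequalities for monotone dynamics}\label{sec:monotone}

Let $P_e$ be the transition matrix that updates the edge $e$, so that $P=\frac1m\sum_eP_e$ is the transition matrix of the chain. As an operator, $P_e$ is conditional expectation under $\pi$ given $D\setminus\{e\}$. It is therefore self-adjoint for $\langle f,g\rangle:=\sum_D\pi(D)f(D)g(D)$. Since $p_e$ is increasing, $P_e$ maps increasing functions to increasing functions, and decreasing ones to decreasing ones. Let
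\[h_t(D):=\Pr(X_t=D)/\pi(D).\]
Then $h_t=P^th_0$, and $h_0$ is decreasing because $X_0=\emptyset$. Hence \emph{$h_t$ is decreasing for every $t$}. We write $\one_S$ for the indicator function of $\{D:D\supseteq S\}$.

The first inequality removes a bounded number of edges from $S$. The family $\Sc$ lists the obstructions to knowing the resulting change in weight.

\begin{lemma}[Peeling]\label{lem:peel}
Let $B\subseteq S\subseteq E$ with $|B|\leq\Delta$, and let $\Sc$ be a family of supersets of $S$. Let $\A$ be the set of configurations $D\supseteq S$ that are not in $\Lc$ and contain no member of $\Sc$. Suppose that $r>0$ satisfies $\pi(D)=r\,\pi(D\setminus B)$ for all $D\in\A$. Then
\[u_{t+\Delta m}(S)\leq(1-\rho)\,u_t(S)+\rho\Big(r\,u_t(S\setminus B)+\sum_{S'\in\Sc}u_t(S')+\pi(\Lc)\Big).\]
\end{lemma}
\begin{proof}
Let $k=\Delta m$. Let $Q$ be the transition matrix of the chain that ignores all updates outside $B$, so that $P-Q=\frac1m\sum_{e\notin B}(P_e-\mathrm{Id})$. The matrix $Q$ is also self-adjoint and preserves monotone functions.

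\medskip\noindent\textbf{Step 1: Censoring.}
If $h$ is decreasing and $g$ is increasing, then their covariance conditioned on $D\setminus\{e\}$ is non-positive, so $\langle h,P_eg\rangle\geq\langle h,g\rangle$. Hence $\langle h,(P-Q)g\rangle\geq0$, and
\[\langle h_t,(P^k-Q^k)\one_S\rangle=\sum_{j=0}^{k-1}\big\langle h_{t+j},(P-Q)Q^{k-1-j}\one_S\big\rangle\geq0.\]
It follows that $\Pr(S\subseteq X_{t+k})=\langle h_t,P^k\one_S\rangle\geq\langle Q^kh_t,\one_S\rangle$.

\medskip\noindent\textbf{Step 2: Emptying $B$.}
Run $Q$ for $k$ steps from some $D\supseteq S$. The final state is a subset of $D$, because only edges of $B\subseteq D$ are updated. A given edge is picked in a given interval of $m$ steps with probability at least $1/2$, so all edges of $B$ are picked with probability at least $2^{-\Delta}$. Given this, with probability at least $\gamma^\Delta$ the last update of each of them has $\xi>1-\gamma$. So the final state is $D\setminus B$ with probability at least $\rho$. As $h_t$ is decreasing,
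\[Q^kh_t(D)\geq(1-\rho)\,h_t(D)+\rho\,h_t(D\setminus B).\]
Let $\A'=\{D\setminus B:D\in\A\}$ and $\Rc=\{D:D\supseteq S\}\setminus\A$. For $D\in\A$ we have $\pi(D)h_t(D\setminus B)=r\Pr(X_t=D\setminus B)$, and for $D\in\Rc$ we have $\pi(D)h_t(D\setminus B)\geq\Pr(X_t=D)$. So Step~1 gives
\begin{equation}\label{eq:X}
\Pr(S\subseteq X_{t+k})\geq(1-\rho)\Pr(S\subseteq X_t)+\rho\big(r\Pr(X_t\in\A')+\Pr(X_t\in\Rc)\big).
\end{equation}
Since $\pi(\A)=r\,\pi(\A')$, the stationary copy satisfies the same relation with equality:
\begin{equation}\label{eq:Y}
\Pr(S\subseteq Y_{t+k})=(1-\rho)\Pr(S\subseteq Y_t)+\rho\big(r\Pr(Y_t\in\A')+\Pr(Y_t\in\Rc)\big).
\end{equation}

\medskip\noindent\textbf{Step 3: Subtracting.}
Recall that $X_t\subseteq Y_t$. If $Y_t\in\A'$ and $S\setminus B\subseteq X_t$, then $X_t\cap B=\emptyset$ and $S\subseteq X_t\cup B\subseteq Y_t\cup B\in\A$. As $\Lc$ is increasing, this gives $X_t\cup B\in\A$, so $X_t\in\A'$. Therefore
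\[\Pr(Y_t\in\A')-\Pr(X_t\in\A')\leq u_t(S\setminus B).\]
If $Y_t\in\Rc$ and $X_t\notin\Rc$, then either $Y_t\in\Lc$, or $Y_t$ contains some $S'\in\Sc$. In the latter case $X_t$ does not contain $S'$, since every configuration containing $S'$ is in $\Rc$. Therefore
\[\Pr(Y_t\in\Rc)-\Pr(X_t\in\Rc)\leq\Pr(Y_t\in\Lc)+\sum_{S'\in\Sc}u_t(S').\]
Subtracting~\eqref{eq:X} from~\eqref{eq:Y} proves the lemma.
\end{proof}

The second inequality adds edges to $S$. It is needed only in the ordered regime.

\begin{lemma}[Filling]\label{lem:fill}
Let $S,J\subseteq E$ be disjoint. Let $f(D)$ be the probability under $\pi$ that all edges of $J$ are defects, given that the defects outside $J$ are $D\setminus J$. If $f(D)\geq1/\kappa>0$ for all $D\supseteq S$, then $u_t(S)\leq\kappa\,u_t(S\cup J)$.
\end{lemma}
\begin{proof}
The function $f$ is increasing, because $1/f(D)=\sum_{F\subseteq J}\pi((D\cup J)\setminus F)/\pi(D\cup J)$ and each summand is a product of decreasing factors of the form $(1-p_e)/p_e$. Put $g=f\one_S$. Since $Y_t\sim\pi$,
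\begin{equation}\label{eq:fillY}
\Pr(S\cup J\subseteq Y_t)=\Eb[g(Y_t)].
\end{equation}
Since $h_t$ is decreasing, $\Pr(S\cup J\subseteq X_t)=\sum_D\pi(D)g(D)h_t(D\cup J)\leq\Eb[g(X_t)]$. Hence $u_t(S\cup J)\geq\Eb[g(Y_t)-g(X_t)]$. The difference $g(Y_t)-g(X_t)$ is always non-negative, and it is at least $1/\kappa$ when $S\subseteq Y_t$ and $S\not\subseteq X_t$.
\end{proof}

\section{Clusters for RC on expander graphs}\label{sec:clusters}

\subsection{Small subgraphs}

A connected set of $j$ vertices containing $x$ is the range of a walk of length $2j-2$ from $x$, obtained by going around a spanning tree. So there are at most $\Delta^{2j-2}$ such sets.

Next, let $F\subseteq E$ with $|V(F)|\leq\delta n$. Every component of $(V(F),F)$ has at least two vertices, so $c(F)\leq n-|V(F)|/2$. Together with~\eqref{eq:expand}, this gives
\begin{equation}\label{eq:weight}
w^{|F|}q^{c(F)-n}\leq\big(\max\{1,w\}^{2\Delta/9}q^{-1/2}\big)^{|V(F)|}.
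\end{equation}
The base on the right is at most $\tau$ in the disordered regime, and at most $w^{5\Delta/18}q^{-1/2}=\tau^{-1/2}$ in the ordered regime.

The following lemma supplies the vertex at which we peel.

\begin{lemma}\label{lem:vertex}
Let $H$ be a non-empty connected subgraph of $G$ with at most $\delta n$ vertices. Then $H$ has a vertex $v$ of degree at most $2$ such that $H-v$ is connected or empty.
\end{lemma}
\begin{proof}
We may assume that $H$ has an edge. Take an end-block of $H$, that is, a maximal $2$-connected subgraph or a bridge that contains at most one cut vertex of $H$. Suppose it has $s$ vertices. At least $s-1\geq1$ of them are not cut vertices, and all their edges in $H$ lie in the block. If they all had degree at least $3$, then $s\geq4$ and the block would have at least $\frac32(s-1)\geq\frac98s$ edges, contrary to Lemma~\ref{lem:graph}(ii).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:clusters}}

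\begin{proof}[Proof of Lemma~\ref{lem:clusters}]
Let $D\in\Omega^*$. We first check that $|N(D)|\leq\delta n$. In the disordered regime, $|N(D)|\leq2\eta m\leq\delta n$. In the ordered regime, apply Lemma~\ref{lem:graph}(i) to each component of $(V,E\setminus D)$ with at most $n/2$ vertices. This gives $|D|\geq\Delta|N(D)|/20$, so $|N(D)|\leq10\eta n\leq\delta n$.

Now let $U$ be a cluster of $D$ and let $F=D\cap I(U)$. We claim that
\begin{equation}\label{eq:peierls}
\pi(D)\leq\tau^{|U|}\,\pi(D\setminus F).
\end{equation}
In the disordered regime, $D$ contains no edge of $\partial U$, so $V(F)=U$ and $\pi(D)/\pi(D\setminus F)=w^{|F|}q^{c(F)-n}$. Thus~\eqref{eq:peierls} follows from~\eqref{eq:weight}. In the ordered regime, all neighbours of $U$ outside $U$ lie in the unique component with more than $n/2$ vertices. So $\partial U\subseteq F$, and putting the edges of $F$ back in merges at most $|U|$ components into that one. By~\eqref{eq:expand}, $\pi(D)/\pi(D\setminus F)\leq q^{|U|}w^{-|\partial U|}\leq\tau^{|U|}$.

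For fixed $U$, the map $D\mapsto D\setminus I(U)$ preserves $\Omega^*$ and is at most $2^{\Delta|U|}$-to-one. Hence $U$ is a cluster with probability at most $(2^\Delta\tau)^{|U|}$ under $\pi^*$. Summing over connected sets and using~\eqref{eq:small},
\[\Lambda\,\pi^*(\Lc)\leq\Lambda n\sum_{j>L}(\Delta^22^\Delta\tau)^j\leq n\,(\Delta^22^\Delta\tau^{1/6})^L\leq n^{-3}.\qedhere\]
\end{proof}

\section{Proving contraction within the ordered phase}\label{sec:ord}

\begin{proof}[Proof of Theorem~\ref{thm:contract} in the ordered regime]
Let $U$ be non-empty and connected with $|U|\leq L$, and let $S=I(U)$. The configurations containing $S$ are those in which every vertex of $U$ is isolated. Choose $v\in U$ by applying Lemma~\ref{lem:vertex} to $G[U]$, and let $B$ be the set of edges from $v$ to $V\setminus U$. Then $|B|\geq\Delta-2\geq\frac59\Delta$ and $S\setminus B=I(U\setminus\{v\})$.

Let $\Sc$ consist of the sets $S\cup\partial W$, where $W\subseteq V\setminus U$ is connected, contains a neighbour of $v$, and satisfies $|U|+|W|\leq L$. Define $\A$ as in Lemma~\ref{lem:peel} and let $D\in\A$. Suppose that a neighbour of $v$ outside $U$ is bad in $D$, and let $W$ be its component in $(V,E\setminus D)$. Then $W\cap U=\emptyset$ and $\partial W\subseteq D$. Also $U\cup W$ is a connected set of bad vertices, so $|U|+|W|\leq L$ because $D\notin\Lc$. Thus $D$ contains a member of $\Sc$, a contradiction.

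So all neighbours of $v$ outside $U$ lie in a single component, and putting the edges of $B$ in reduces the number of components by exactly one. Hence Lemma~\ref{lem:peel} applies with $r=qw^{-|B|}\leq\tau$. Since $U\setminus\{v\}$ is connected or empty,
\begin{equation}\label{eq:down}
r\,u_t(S\setminus B)\leq\tau\,\theta^{|U|-1}M_t=\tau^{1/4}\,\theta^{|U|}M_t\leq\tfrac14\theta^{|U|}M_t.
\end{equation}

To bound $u_t(S\cup\partial W)$, we fill in $J=E(W)$. When $\partial W$ is out, the conditional probability that all of $E(W)$ is out equals $1/\kappa(W)$, where, by~\eqref{eq:weight},
\[\kappa(W):=\sum_{F\subseteq E(W)}w^{|F|}q^{c(F)-n}\leq\big(2^\Delta\tau^{-1/2}\big)^{|W|}.\]
The set $U\cup W$ is connected, so Lemma~\ref{lem:fill} gives
\[u_t(S\cup\partial W)\leq\kappa(W)\,u_t\big(I(U\cup W)\big)\leq\big(2^\Delta\tau^{1/4}\big)^{|W|}\,\theta^{|U|}M_t.\]
There are at most $\Delta^{2j}$ choices of $W$ with $|W|=j$. By~\eqref{eq:small},
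\begin{equation}\label{eq:up}
\sum_{S'\in\Sc}u_t(S')\leq\theta^{|U|}M_t\sum_{j\geq1}\big(\Delta^22^\Delta\tau^{1/4}\big)^j\leq\tfrac14\theta^{|U|}M_t.
\end{equation}
Substituting~\eqref{eq:down} and~\eqref{eq:up} into Lemma~\ref{lem:peel} gives $u_{t+\Delta m}(S)\leq(1-\rho/2)\theta^{|U|}M_t+\rho\,\pi(\Lc)$. Multiplying by $\theta^{-|U|}\leq\Lambda$ and maximising over $U$ proves the first inequality of the theorem.

For the second, let $x$ be an endpoint of $e$ and apply Lemma~\ref{lem:fill} to $\{e\}$ with $J=I(\{x\})\setminus\{e\}$. Here $f\geq\gamma^\Delta$, so $u_t(\{e\})\leq\gamma^{-\Delta}u_t(I(\{x\}))\leq\gamma^{-\Delta}M_t$.
\end{proof}

\section{Proof of contraction within the disordered phase}\label{sec:dis}

\begin{proof}[Proof of Theorem~\ref{thm:contract} in the disordered regime]
Let $S\subseteq E$ be non-empty and connected with $|V(S)|\leq L$. Choose $v$ by applying Lemma~\ref{lem:vertex} to $(V(S),S)$, and let $B$ be the set of edges of $S$ at $v$, so that $1\leq|B|\leq2$. Let $\Sc$ consist of the sets $S\cup\{e'\}$, where $e'\notin S$ is incident to $v$ and $|V(S\cup\{e'\})|\leq L$.

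Define $\A$ as in Lemma~\ref{lem:peel} and let $D\in\A$. Then $D$ has no edge $e'\notin S$ at $v$, since otherwise $S\cup\{e'\}\in\Sc$ or $D\in\Lc$. Removing $B$ therefore isolates $v$, while the other vertices of $V(S)$ stay connected to each other through $S\setminus B$. The number of components increases by exactly one, so Lemma~\ref{lem:peel} applies with
\[r=w^{|B|}/q\leq q^{4.2/\Delta-1}\leq q^{-0.16}\leq\tau^4.\]
The set $S\setminus B$ is connected or empty, and $|\Sc|\leq\Delta$. By~\eqref{eq:small},
\[r\,u_t(S\setminus B)+\sum_{S'\in\Sc}u_t(S')\leq\big(\tau^4\theta^{-2}+\Delta\theta\big)\,\theta^{|S|}M_t\leq\tfrac12\theta^{|S|}M_t.\]
Hence $u_{t+\Delta m}(S)\leq(1-\rho/2)\theta^{|S|}M_t+\rho\,\pi(\Lc)$, and the first inequality of the theorem follows as before. The second holds because $u_t(\{e\})\leq\theta M_t$ by the definition of $M_t$.
\end{proof}

\section{Convergence to a phase at the critical temperature}\label{sec:critical}

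This section is not needed for Theorem~\ref{thm:main}. It shows that the chain converges to its own phase whether or not that phase dominates. The point $\beta_c$ lies in both regimes, so this recovers the statements of~\cite{GGS} at criticality.

\begin{theorem}\label{thm:critical}
Let $\Delta\geq5$ and let $q$ be sufficiently large. In either regime, w.h.p.\ over $G\sim\G_{n,\Delta}$, there is $T=O(n\log n)$ with $\dtv(X_T,\pi^*)=O(n^{-2})$.
\end{theorem}
\begin{proof}
Every $D\in\Omega^*$ satisfies $\pi(D)\leq q^{-|D|/(10\Delta)}\pi(\emptyset)$. To see this, write $N=N(D)$, recall that $|N|\leq\delta n$, and use~\eqref{eq:expand}. In the ordered regime, $\pi(D)/\pi(\emptyset)\leq q^{|N|}w^{-|D|}$ and $|D|\geq|\partial N|\geq\frac59\Delta|N|$. In the disordered regime, $\pi(D)/\pi(\emptyset)\leq q^{-|N|/2}w^{|D|}$ and $|D|\leq\frac29\Delta|N|$. So, for large $q$,
\begin{equation}\label{eq:bottleneck}
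\pi^*(|D|>\eta m/2)\leq2^mq^{-\eta m/(20\Delta)}\leq\emm^{-n}.
\end{equation}

Now start the second copy from $Y_0\sim\pi^*$ instead of $\pi$. We still have $X_t\subseteq Y_t$, and we define $u_t$ and $M_t$ by the same formulas. The chain that rejects moves out of $\Omega^*$ preserves $\pi^*$, and it can reject only when $|D|>\eta m/2$. Comparing $(Y_t)$ with this chain gives $\dtv(Y_t,\pi^*)\leq t\emm^{-n}$. We consider only times $t\leq n^2$.

The law of $Y_t$ entered the proof of Theorem~\ref{thm:contract} only through~\eqref{eq:Y}, \eqref{eq:fillY} and the term $\Pr(Y_t\in\Lc)$. The two identities use only ratios of probabilities of configurations that differ within $B$ or within $J$, and in our applications $|B|,|J|\leq\Delta L$ and $r\leq1$. These ratios are the same under $\pi^*$ as under $\pi$, unless one of the two configurations is outside $\Omega^*$, in which case both have more than $\eta m/2$ defects. By~\eqref{eq:bottleneck}, both identities therefore hold for the new $(Y_t)$ up to an additive error $\emm^{-\Omega(n)}$. Likewise, $\Pr(Y_t\in\Lc)\leq\pi^*(\Lc)+\emm^{-\Omega(n)}$.

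In Sections~\ref{sec:ord} and~\ref{sec:dis}, these errors are multiplied by factors of size $n^{O(1)}$ and summed over $n^{O(1)}$ sets. So both inequalities of Theorem~\ref{thm:contract} hold with $\pi^*(\Lc)$ in place of $\pi(\Lc)$ and an additional term $\emm^{-\Omega(n)}$. Lemma~\ref{lem:clusters} and the calculation in Section~\ref{sec:finish} then give $\Pr(X_T\neq Y_T)=O(n^{-2})$ for the same $T$. The theorem follows since $\dtv(Y_T,\pi^*)\leq T\emm^{-n}$.
\end{proof}

\end{document}
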